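# A one-substitution proof that non-degenerate solutions of the Yang–Baxter equation are bijective

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jedlička and Pilitowska proved that the two diagonal maps of a non-degenerate set-theoretic solution of the Yang–Baxter equation are commuting bijections. Using a lemma on YB-semitrusses, they deduced that the solution itself is bijective. We obtain all of this, together with a formula for the inverse solution, from a single substitution in the braid relation. The proof takes half a page and quotes no other result.

## 1. Introduction

Let $X$ be a set of any cardinality. A *solution* is a map
$$r\colon X^2\to X^2,\qquad r(x,y)=(\sigma_x(y),\tau_y(x)),$$
such that $r_1r_2r_1=r_2r_1r_2$ on $X^3$, where $r_1=r\times\mathrm{id}$ and $r_2=\mathrm{id}\times r$. It is *non-degenerate* if all the maps $\sigma_x$ and $\tau_y$ are bijections of $X$. In that case its *diagonals* are
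$$U(x)=\sigma_x^{-1}(x),\qquad T(x)=\tau_x^{-1}(x).$$
We also put
$$\hat U(x)=\tau_{U(x)}(x),\qquad \hat T(x)=\sigma_{T(x)}(x).$$

**Theorem.** *Let $r$ be a non-degenerate solution.*

**(a)** *The maps $U$ and $T$ are bijections, with $U^{-1}=\hat T$ and $T^{-1}=\hat U$.*

**(b)** *$UT=TU$.*

**(c)** *The map $r$ is a bijection, and*
$$r^{-1}(u,v)=\bigl(U\tau_u^{-1}U^{-1}(v),\ T\sigma_v^{-1}T^{-1}(u)\bigr).$$

### Previous results

Etingof, Schedler and Soloviev proved that the diagonals of a non-degenerate involutive solution are bijective [ESS, Proposition 2.2]. Rump extended this to bijective solutions [R, Corollary 2 of Proposition 8].

Cedó, Jespers and Verwimp asked whether every non-degenerate solution is bijective, and settled the irretractable case [CJV, Question 4.3, Theorem 4.5]. Colazzo, Jespers, Van Antwerpen and Verwimp settled the finite case. In their framework of YB-semitrusses they showed that $U$ is always injective, and that $r$ is bijective whenever $U$ is [CJAV, Theorem 3.1, Lemmas 3.2 and 3.3].

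In general, parts (a) and (b) and the bijectivity of $r$ are due to Jedlička and Pilitowska [JP, Theorems 3.3 and 3.7, Corollary 3.4]. Their proof was found partly with the automated prover Prover9. It establishes four groups of auxiliary identities, combines them to get (a), and combines them again to get (b). The bijectivity of $r$ is then obtained by citing [CJAV, Lemma 3.3]. I know of no later proof.

### What is new

The contribution of this note is a shorter, self-contained proof. It rests on the observation that the injectivity of $U$, the commutation of the diagonals and the bijectivity of $r$ all follow directly from one relation,
$$U\tau_w=\kappa_wU,\qquad\text{where}\quad \kappa_w(y):=\tau_{\sigma_y^{-1}(w)}(y).$$
Previously these three facts had separate proofs.

The relation has antecedents. For involutive solutions it is the conjugation formula of [ESS, Proposition 2.2]. The element $\kappa_w(y)$ is $w:y$ in Rump's $q$-cycle sets [R]. The substitution $y=U(x)$ and the cancellations in Step 1 below are used in [JP]. A pointwise form of the relation also occurs as an intermediate line in the proof of [JP, Lemma 3.2], where it is specialised to give one of the auxiliary identities. Keeping it as an identity between maps makes the rest of that route unnecessary.

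## 2. The proof

Comparing the three coordinates of $r_1r_2r_1$ and $r_2r_1r_2$ gives the usual form of the braid relation: whenever $r(x,y)=(u,v)$,
$$\sigma_u\sigma_v=\sigma_x\sigma_y, \tag{B1}$$
$$\tau_{\sigma_v(z)}(u)=\sigma_{\tau_{\sigma_y(z)}(x)}\bigl(\tau_z(y)\bigr)\quad\text{for all }z\in X, \tag{B2}$$
$$\tau_v\tau_u=\tau_y\tau_x. \tag{B3}$$
Reversing the order of the coordinates shows that $(x,y)\mapsto(\tau_x(y),\sigma_y(x))$ is again a non-degenerate solution. This *mirror symmetry* exchanges $\sigma\leftrightarrow\tau$, $U\leftrightarrow T$ and $\hat U\leftrightarrow\hat T$.

**Proof of the Theorem.** Let $x\in X$, and put $y=U(x)$ and $v=\tau_y(x)=\hat U(x)$. Then
$$r(x,y)=(x,v),$$
so (B1)–(B3) hold with $u=x$.

**Step 1: the outer identities.** Cancelling $\sigma_x$ in (B1) and $\tau_x$ in (B3) gives
$$\sigma_v=\sigma_y,\qquad \tau_v=\tau_y.$$
By the second equality, $\tau_v(x)=v$, that is, $T(v)=x$. Thus $T\hat U=\mathrm{id}$.

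**Step 2: the middle identity.** Given $w\in X$, take $z=\sigma_y^{-1}(w)=\sigma_v^{-1}(w)$ in (B2). It becomes $\tau_w(x)=\sigma_{\tau_w(x)}(\kappa_w(y))$, that is, $U(\tau_w(x))=\kappa_w(y)$. Thus
$$U\tau_w=\kappa_wU. \tag{$*$}$$

**Step 3: the diagonals.** Evaluating $(*)$ at $x$ with $w=y$ gives $U(v)=\kappa_y(y)=\hat U(y)$. This says that $U\hat U=\hat UU$. It also gives
$$\tau_y(x)=v=\sigma_v(U(v))=\sigma_y(\hat U(y)).$$
Hence $x$ is determined by $y=U(x)$, so $U$ is injective.

We now know that $U$ is injective and $T\hat U=\mathrm{id}$. By mirror symmetry, $T$ is injective and $U\hat T=\mathrm{id}$. This proves (a). Since $U$ commutes with $\hat U=T^{-1}$, we also have (b).

**Step 4: the map $r$.** Now let $x,y,u,v\in X$ be arbitrary. By the definition of $\kappa_u$,
$$r(x,y)=(u,v)\iff y=\sigma_x^{-1}(u)\ \text{ and }\ \kappa_u(x)=v.$$
By $(*)$, the map $\kappa_u=U\tau_uU^{-1}$ is a bijection. So each $(u,v)$ has exactly one preimage $(x,y)$, and $x=U\tau_u^{-1}U^{-1}(v)$. By mirror symmetry, $y=T\sigma_v^{-1}T^{-1}(u)$. This proves (c). ∎

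## 3. Comparison and complements

Nothing in this section is needed for the Theorem.

### Comparison with the earlier arguments

The table includes the alternatives available by combining [JP] with [CJAV].

| Claim | Earlier arguments | Here |
|---|---|---|
| $U$ is surjective | Cancellation in (B1) [JP, (3.6)] | The same cancellation |
| $U$ is injective | A chain of three auxiliary identities, needing two different specialisations of (B2) [JP, (3.3)–(3.5)]; or the semitruss lemma [CJAV, Lemma 3.2] | $(*)$ at $w=U(x)$ |
| $UT=TU$ | A further computation [JP, Theorem 3.7]; or translation to $q$-cycle sets [JP, Theorem 3.8] | The same instance of $(*)$ |
| $r$ is bijective | The semitruss lemma [CJAV, Lemma 3.3] | $(*)$ read as a conjugation |

Up to mirror symmetry, Section 2 uses each of (B1), (B2) and (B3) exactly once, and always for the same pair $(x,U(x))$.

### None of the three identities can be omitted

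Part (a) can fail for a non-degenerate map satisfying any two of (B1)–(B3).

On $X=\mathbb Z/2$, the map $r(x,y)=(y,x+y)$ satisfies (B1) and (B2), but $T$ is constant. Its mirror image satisfies (B2) and (B3), but $U$ is constant.

For the remaining case, let $X$ be the free abelian group with basis $(e_i)_{i\in\mathbb Z}$. Define endomorphisms $a$ and $c$ by
$$ce_i=e_{i-1},\qquad ae_i=\begin{cases}0,&i<0,\\ e_0,&i=0,\\ e_i-e_{i-1},&i>0.\end{cases}$$
The map $r(x,y)=(ax+y,\,cx)$ is non-degenerate, and (B3) holds because every $\tau_y$ equals $c$. Identity (B1) amounts to $a(1-a-c)=0$. This holds because the image of $1-a-c$ lies in the span of the $e_i$ with $i<0$. However, $U=1-a$ sends both $e_0$ and $0$ to $0$.

### Bijectivity of $r$ needs only two of them

The same proof gives the following criterion. For bijective solutions it is Rump's [R, Corollary 2 of Proposition 8].

**Proposition.** *Let $r\colon X^2\to X^2$ satisfy (B1) and (B2), and let all $\sigma_x$ be bijective. Then all $\tau_y$ are bijective if and only if both $U$ and $r$ are bijective.*

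*Proof.* Relation $(*)$ was derived from these hypotheses alone. The equivalence in Step 4 shows that $r$ is bijective exactly when all $\kappa_w$ are. So if $U$ is bijective, then by $(*)$ the map $r$ is bijective exactly when all $\tau_w$ are.

It remains to show that $U$ is bijective when all $\tau_w$ are. The proof of injectivity in Step 3 did not use (B3). The proof of $T\hat U=\mathrm{id}$ used only (B3) and non-degeneracy, so its mirror image $U\hat T=\mathrm{id}$ needs only (B1) and non-degeneracy. Hence $U$ is also surjective. ∎

## References

[CJV] F. Cedó, E. Jespers, C. Verwimp, *Structure monoids of set-theoretic solutions of the Yang–Baxter equation*, Publ. Mat. 65 (2021), 499–528.

[CJAV] I. Colazzo, E. Jespers, A. Van Antwerpen, C. Verwimp, *Left non-degenerate set-theoretic solutions of the Yang–Baxter equation and semitrusses*, J. Algebra 610 (2022), 409–462; arXiv:2109.04978.

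[ESS] P. Etingof, T. Schedler, A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999), 169–209.

[JP] P. Jedlička, A. Pilitowska, *Diagonals of solutions of the Yang–Baxter equation*, Forum Math. (online 2025), doi:10.1515/forum-2024-0409; arXiv:2402.15652. Numbering follows the arXiv version.

[R] W. Rump, *A covering theory for non-involutive set-theoretic solutions to the Yang–Baxter equation*, J. Algebra 520 (2019), 136–170.
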